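# Two-Dimensional Gravity as an Ordinary BF Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the two-dimensional model with Lagrangian quadratic in curvature and torsion by partially fixing the gauge in a sector of an ordinary BF theory with a finite-dimensional gauge algebra. The same holds for every Lorentzian dilaton gravity whose potential has finitely many zeros, counted with multiplicity. The construction covers the whole field space, diffeomorphisms become gauge transformations, and the constraints form a Lie algebra. We then determine its limits. For entire potentials, a BF formulation with entire field redefinitions exists if and only if the Weyl-invariant potential is a polynomial.

---

Low-dimensional gravity owes much of its solvability to its relation with ordinary gauge theory. Pure gravity in 2+1 dimensions is a Chern–Simons theory [1], and the Jackiw–Teitelboim model is a BF theory for $so(2,1)$ [2]. String-inspired dilaton gravity is a BF theory for the centrally extended Poincaré algebra, with the cosmological constant given by the value of a central field [3]. In each case the connection is flat, diffeomorphisms are gauge transformations, and the constraints close with structure constants.

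Grignani and Nardelli made other gravity theories Poincaré invariant by adding Stueckelberg fields [4]. Strobl showed that this can always be done but brings none of the above advantages [5]. His example was the $R^2+T^2$ model of Katanaev and Volovich [6], and he asserted in a footnote that no number of additional generators would turn it into a BF theory. In their reply, Grignani and Nardelli obtained a Poincaré constraint algebra after fixing the nonlinear part of the symmetry [7]. The model has since been understood as one of the Poisson sigma models [8, 9]
$$
S=\int X\,d\omega+X^+De^-+X^-De^++\big(V(X)+U(X)X^+X^-\big)\,e^-\wedge e^+ ,\tag{1}
$$
where $De^\mp=de^\mp\pm\omega\wedge e^\mp$ and $U,V$ are smooth on an open interval $I$. Up to sign conventions, it is the case
$$
U=-1/\beta,\qquad V=X^2/4\gamma-\lambda,\qquad I=\mathbb R .\tag{2}
$$
Such models can be linearized near a regular point of the target by a change of coordinates. The closest global results are those of [10], where target space diffeomorphisms map large classes of models, or regions of their targets, to the Jackiw–Teitelboim model. These maps preserve the topology of the symplectic leaves, so they cannot cover a leaf with three horizons, such as (2) has.

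Here we allow both of the earlier devices at once: Casimir functions may be assigned fixed values as in [3], and Stueckelberg fields may be gauged away as in [4]. We call the outcome a *BF formulation*, define it precisely below, and prove two statements.

**(A)** *If $V$ has $m<\infty$ zeros, counted with multiplicity, then (1) has a BF formulation with gauge algebra*
$$
\mathfrak g=gl(n,\mathbb R)\oplus heis_5\oplus\mathbb R ,
$$
*where $heis_5$ is the five-dimensional Heisenberg algebra, $n=m+1$ for $m>0$, and $n=3$ for $m=0$. In particular, $n=3$ serves for (2) with any finite nonzero $\beta,\gamma$ and any $\lambda$.*

**(B)** *If $U$ and $V$ are entire, then (1) has a BF formulation with entire field redefinitions, for some finite-dimensional $\mathfrak g$, if and only if $e^{\int U}V$ is a polynomial. If its degree is $m\ge1$, one may take $\mathfrak g=sl(m+1,\mathbb R)$.*

In this broad reading, the assertion in [5] is therefore false for smooth redefinitions and true for entire ones, including polynomial ones. Statement (B) also excludes the exponential, sinh and sine potentials.

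Up to a boundary term, (1) is the integral of $A_I\wedge dX^I+\frac12P^{IJ}A_I\wedge A_J$ with $A_I=(\omega,e^-,e^+)$, for a Poisson structure $P$ on $M=I\times\mathbb R^2$. Put $x=e^{\int U}X^+$ and $y=X^-$, and let $w$ be a primitive of $e^{\int U}V$. Then
$$
\{X,x\}=x,\qquad \{X,y\}=-y,\qquad \{x,y\}=w'(X),\tag{3}
$$
with Casimir function $C=xy+w(X)$. The two-dimensional leaves carry the form $\Omega=dX\wedge dx/x$, normalized so that $df\wedge dg=\{f,g\}\,\Omega$ on a leaf. The horizons of a leaf lie at the zeros of $w-C$.

BF theory is the sigma model with the linear Poisson structure $\pi_B(u,v)=\langle B,[u,v]\rangle$ on $\mathfrak g^*$. Its action is
$$
S_{BF}=\int\langle B,F\rangle,\qquad F=d\mathcal A+\tfrac12[\mathcal A,\mathcal A].
$$
Let $G$ be the simply connected group of $\mathfrak g$, and write $\pi_B^\sharp u=\pi_B(\,\cdot\,,u)$.

We use the following facts from [11]. A *Poisson transversal* is a submanifold that meets every symplectic leaf transversally and in a symplectic submanifold. Equivalently, $\pi$ is nondegenerate on its conormal spaces. It inherits a Poisson structure whose leaves are these intersections. Its intersection with a Poisson submanifold is a Poisson transversal of that submanifold, with the restricted bracket.

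A *BF formulation* of (1) consists of a finite-dimensional Lie algebra $\mathfrak g$, smooth invariant functions $K_1,\dots,K_r$ on $\mathfrak g^*$, and an embedding $\iota:M\to\{K=0\}$. The $dK_i$ must be independent along $\iota(M)$, and $\iota(M)$ must be a Poisson transversal of $\{K=0\}$ with induced structure $P$.

To see what this means for the field theory, restrict $B$ to $N=G\cdot\iota(M)$. By transversality, $N$ is open in the regular part of $\{K=0\}$, and the gauge $B=\iota(X)$ can be attained near every spacetime point. The directions of $N$ normal to $\iota(M)$ are the Stueckelberg fields. Varying them gives no new equations, because such variations are gauge variations.

Let $\mathfrak n\subset\mathfrak g$ be the annihilator of the tangent space of $\iota(M)$ at $B$. The kernel of $\pi_B|_{\mathfrak n}$ is spanned by the $dK_i$. Taking the $\pi_B$-orthogonal complement of $\mathfrak n$ gives smooth $s^I(X)\in\mathfrak g$, unique modulo the $dK_i$, with
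$$
\langle\partial_J\iota,s^I\rangle=\delta^I_J,\qquad \pi^\sharp_{\iota}\,s^I=P^{JI}\partial_J\iota .\tag{4}
$$
We call the formulation *entire* if $\iota$ and some choice of the $s^I$ extend to entire functions on $\mathbb C^3$.

Now decompose $\mathcal A=s^IA_I+\nu+\alpha^idK_i$, with $\nu$ in a complement of the $dK_i$ in $\mathfrak n$. Up to a boundary term, (4) gives
$$
S_{BF}=\int A_I\wedge dX^I+\tfrac12P^{IJ}A_I\wedge A_J+\tfrac12\pi_B(\nu\wedge\nu).
$$
The $\alpha^i$ drop out, and $\nu$ is an auxiliary field with the algebraic equation $\nu=0$. What remains is exactly (1).

The restriction to $N$ only selects a sector of the unrestricted BF theory. The restricted field equations are $DB=0$ and $F=\Phi^idK_i(B)$, for some two-forms $\Phi^i$. The $dK_i(B)$ commute with one another and are covariantly constant when $DB=0$. Hence adding $\alpha^idK_i$ to $\mathcal A$ changes $\Phi^i$ by $d\alpha^i$. On a connected noncompact spacetime, every solution of (1) therefore comes from a solution with $F=0$. Conversely, every BF solution with $B\in N$ locally yields a solution of (1).

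A diffeomorphism acts by $L_f\mathcal A=i_fF+D(i_f\mathcal A)$ and correspondingly on $B$, so on shell it is a gauge transformation. In the Hamiltonian picture, the only constraints on $(\mathcal A_1,B)$ are the Gauss laws $D_1B=0$, which close with the structure constants of $\mathfrak g$. The $K_i$ commute with these and are spatially constant on the constraint surface. They are thus Dirac observables, like the cosmological constant in [3]. A BF formulation therefore has the properties that [5] found missing. We make no claim that the large gauge transformations of the two theories agree.

We begin the construction with polynomial potentials. The Poisson geometry needed here is that of the subregular slice of $sl(n)$, known from singularity theory and from finite W-algebras [12]. We verify it directly for a companion-matrix slice of Mirković–Vybornov type.

Identify $gl(n)$, $n\ge2$, with its dual by the trace form. Let $\mathcal S$ be the affine space of matrices $L$ with
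$$
Le_i=e_{i+1}\ \ (i\le n-2),\qquad Le_{n-1}=y\,e_n-\sum_{j=0}^{n-2}a_je_{j+1},\qquad Le_n=x\,e_1+z\,e_n .
$$
With $a(t)=t^{n-1}+\sum_j a_jt^j$, the characteristic polynomial is
$$
\chi(t)=t^n+\sum_{i=1}^n c_i(L)\,t^{n-i}=(t-z)\,a(t)-xy .\tag{5}
$$
Thus $c_1,\dots,c_{n-1}$ can replace the $a_j$ as coordinates, and $xy+\chi(z)=0$.

To show that $\mathcal S$ is a Poisson transversal, let $Y$ be a conormal vector. This means that row $n-1$ of $Y$ vanishes and $Y_{n1}=Y_{nn}=0$. Suppose that $[Y,L]$ is tangent to $\mathcal S$. We must show that $Y=0$.

Both $v=Ye_1$ and $u=Ye_n$ lie in the span of $e_1,\dots,e_{n-2}$, on which $L$ is the shift. The first $n-2$ columns of $[Y,L]$ vanish, so $Ye_i=L^{i-1}v$ for $i<n$. If $v\ne0$, its last nonzero component would be shifted into row $n-1$ of $Y$. Hence $v=0$. The last column of $[Y,L]$ is then $zu-Lu$, and it must lie in the span of $e_1$ and $e_n$. Considering the last nonzero component of $u$ gives $u=0$. So $Y=0$.

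The gradient of $z$ is $E_{nn}$, and $[L,E_{nn}]=xE_{1n}-yE_{n,n-1}$ is tangent to $\mathcal S$. The $c_i$ are Casimir functions. Taking the bracket of $xy+\chi(z)=0$ with $x$, we obtain
$$
\{z,x\}=x,\qquad\{z,y\}=-y,\qquad\{x,y\}=\chi'(z).\tag{6}
$$

Suppose now that $w$ is a polynomial of degree $n\ge2$. After rescaling $y$ and $C$ and translating $X$, it is monic and has no term of degree $n-1$. Set $z=X$ and $\chi=w-C$. This fixes $c_1=0$ and $c_2,\dots,c_{n-1}$, and it turns (6) into (3). We obtain a BF formulation for $sl(n,\mathbb R)$ in which the couplings are values of Casimir functions. For $R^2$ gravity, where $w=X^3+\mu X$, it reads
$$
B=\begin{pmatrix}0&-X^2-\mu&x\\1&-X&0\\0&y&X\end{pmatrix}.
$$
The transversality argument holds over $\mathbb C$, so the $s^I$ are rational without poles and hence polynomial in $X,x,y$. If $\deg w\le1$, then (3) is already the Poincaré algebra or its central extension. This proves the "if" part of (B).

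The proof of (A) takes three steps. First, let $W:\mathbb R\to\mathbb R$ be smooth and proper, and let $W'$ have $m$ zeros with multiplicity. We claim that, with $n$ as in (A),
$$
W(t)-C=\rho(t,C)\,\chi_C(t),\qquad \chi_C(t)=t^n+\sum_{i=1}^n\hat c_i(C)\,t^{n-i},\tag{7}
$$
where the $\hat c_i$ are smooth and $\rho$ is smooth and nowhere zero.

Fix $C_0$. By Rolle's theorem, $W-C_0$ has $k\le m+1$ zeros with multiplicity. Comparing signs at $\pm\infty$ gives $k\equiv m+1\equiv n\pmod 2$. By the Malgrange preparation theorem [13], near a zero of order $k_j$ the function $W-C$ is a nonvanishing smooth function times a monic polynomial of degree $k_j$ in $t$, with coefficients smooth in $C$. Multiply these polynomials together and by $(1+t^2)^{(n-k)/2}$. Since $W$ is proper, no other real zeros appear for $C$ near $C_0$, so this proves (7) near $C_0$.

For every such local solution, $1/\rho$ has the sign of $W(+\infty)$. Convex combinations of local solutions are therefore again solutions, and a partition of unity in $C$ proves (7).

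Adjoin a central generator with dual coordinate $C$, and set $K_i=c_i(L)-\hat c_i(C)$ for $i=1,\dots,n$. On $\mathcal S\times\mathbb R$, use $y=\rho(z,C)L_{n,n-1}$ as a coordinate. The first $n-1$ equations $K_i=0$ determine the $a_j$. Where they hold, (5) and (7) give
$$
K_n=-\big(xy+W(z)-C\big)/\rho .
$$
Hence the $dK_i$ are independent, and $\{K=0\}$ meets $\mathcal S\times\mathbb R$ in a copy of $\mathbb R^3$ with coordinates $z,x,y$. On it, $C=xy+W(z)$ is a Casimir function, and the first two relations of (6) hold. This forces $\{x,y\}=W'(z)$. So the model with potential $W$ has a BF formulation for $gl(n,\mathbb R)\oplus\mathbb R$.

Second, we pass to the given $w$, which need not be proper. In (2), for instance, a horizon escapes to infinity at a finite value of $C$. Choose $[X_1,X_2]\subset I$ and $\delta>0$ so that $(X_1+2\delta,X_2-2\delta)$ is nonempty and contains all zeros of $V$. Extend $w|_{[X_1,X_2]}$ to a smooth proper function $W$ on $\mathbb R$ with no further critical points.

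Define $\varphi(X)=X$ on $[X_1,X_2]$, and $\varphi=W^{-1}\circ w$ on each side of this interval. Then $\varphi$ is smooth, $\varphi'>0$ and $W\circ\varphi=w$. The map $(X,x,y)\mapsto(\varphi(X),x,y)$ embeds $M$ as an open subset of the transversal just constructed and preserves $C$. The induced Poisson structure is $P/\varphi'$. It has the correct leaves, but their form is $\varphi'\Omega$.

Third, we supply the missing form $(1-\varphi')\Omega$ by means of additional canonical pairs, a device familiar from symplectic embedding theorems [14]. Put $\sigma(X)=X-\varphi(X)$. We need smooth functions on $M$ with
$$
\{p_1,q_1\}+\{p_2,q_2\}=\sigma'(X).\tag{8}
$$
Functions $f(X,C)$ commute with one another and satisfy $\{f,x\}=x\,\partial_Xf$. Let $\mathcal H=\{C=w(X)\}$ be the horizon curve in $I\times\mathbb R$.

There is a smooth $\kappa(X,C)$ with $\kappa=\sigma$ on $\mathcal H$ and $\partial_X\kappa=0$ near $\mathcal H$. To construct it, define $\kappa$ on a neighbourhood of $\mathcal H$ as follows:

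- Where $X_1+\delta<X<X_2-\delta$, put $\kappa=0$.
- Where $X<X_1+2\delta$ and $C=w(X')$ for some $X'<X_1+2\delta$ with $|X'-X|<\delta$, put $\kappa=\sigma(X')$. Here $X'$ is unique and smooth in $C$, since $w'\neq0$ in this range.
- Proceed likewise for $X>X_2-2\delta$.

These definitions agree on overlaps, because $\sigma=0$ on $[X_1,X_2]$. Multiplying by a cutoff that equals one near $\mathcal H$ extends $\kappa$ to $I\times\mathbb R$.

Since $\sigma-\kappa$ vanishes on $\mathcal H$, it equals $(C-w)\,\psi=xy\,\psi$ for a smooth $\psi(X,C)$. Choose a smooth $\eta(X,C)$ that vanishes near $\mathcal H$ and equals one on the support of $\partial_X\kappa$. Set
$$
p_1=y\,\psi,\qquad q_1=x,\qquad p_2=\kappa,\qquad q_2=\eta\,\ln|x| .
$$
The function $q_2$ is smooth, because $x=0$ implies $(X,C)\in\mathcal H$. From $xp_1=\sigma-\kappa$ we get $\{p_1,q_1\}=\sigma'-\partial_X\kappa$. Also $\{p_2,q_2\}=\eta\,\partial_X\kappa=\partial_X\kappa$. This proves (8).

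Finally, add the Heisenberg algebra $[p_i,q_j]=\delta_{ij}Z$ and the invariant $K_{n+1}=Z-1$. Let $\iota$ be the embedding of the second step together with $(p_1,q_1,p_2,q_2)$ and $Z=1$. Each coadjoint orbit is multiplied by the whole of $\mathbb R^4$, so transversality and the preimages of the orbits are unchanged. By (8), the orbit form pulls back to
$$
\varphi'\Omega+\sum_i dp_i\wedge dq_i=\Omega .
$$
Thus $\iota(M)$ is a Poisson transversal inducing $P$, and (A) is proved. Horizons and constant dilaton solutions are included.

For (2), the cutoff functions above cannot be replaced by entire ones, whatever the gauge algebra. To see this we now prove the "only if" part of (B), using nothing but (4). The obstruction lies in the symplectic areas of spheres in the leaves, which also govern the integrability of Poisson manifolds [15].

Complexify $M$ and $\mathfrak g$, let $G$ be the simply connected complex group, and assume that $w$ is transcendental. The identities (4) hold on $\mathbb C^3$. The regular part of each level set of $C$ is a connected leaf. By (4), $\iota$ maps it into the orbit through
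$$
\xi(C)=\iota\big(0,1,C-w(0)\big)
$$
and pulls the orbit form back to $\Omega$.

Let $z$ and $\zeta$ be two simple zeros of $w-C$, and join them by an arc avoiding the other zeros. The points of the leaf with $X$ on this arc and $|x|=|y|$ form a sphere, whose period is
$$
\int\Omega=\pm2\pi i\,(\zeta-z).\tag{9}
$$

Consider, on the other hand, any sphere in the orbit of a point $\xi$. Let $H$ be the identity component of the stabilizer of $\xi$, with Lie algebra $\mathfrak h$ and radical $\mathfrak r$. The sphere lifts to a disc in $G$ bounded by a loop $\Gamma$ in $H$. By Stokes' theorem its period is $\pm\oint_\Gamma\langle\xi,g^{-1}dg\rangle$.

A connected Lie group retracts onto a maximal compact subgroup, and all such subgroups are conjugate [16]. Hence $\Gamma$ is homotopic in $H$ to a loop $\exp(2\pi i\,th)$, $0\le t\le1$, and the period is $\pm2\pi i\langle\xi,h\rangle$. Moreover, $h$ is conjugate in $G$ to an element $h_0$ of the coroot lattice of a fixed Levi factor $\mathfrak s$ of $\mathfrak g$. We need two consequences.

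For the first, choose a basis of $\mathfrak g$ containing the simple coroots of $\mathfrak s$, and let $\Bbbk$ be the countable field generated by the structure constants.

*(i) The number $\langle\xi,h\rangle$ is algebraic over the field $\Bbbk(\xi)$ generated by the components of $\xi$.*

By Whitehead's lemma, every derivation of $\mathfrak g$ agrees on $\mathfrak s$ with an inner one. The orbit $\mathrm{Aut}(\mathfrak g)\,h_0$ is therefore a smooth variety, defined over $\Bbbk$, with tangent space $[\mathfrak g,h']$ at each of its points $h'$. The condition $h\in\mathfrak h$ says that $h$ is a critical point of the linear function $\xi$ on this variety. A regular function on a smooth variety has finitely many critical values. This finite set is preserved by every automorphism of $\mathbb C$ fixing $\Bbbk(\xi)$, which proves (i).

For the second, let $\Gamma$ be any path in $H$ starting at the identity. Choose $r\in\mathfrak r$ congruent to $\int_\Gamma g^{-1}dg$ modulo $[\mathfrak h,\mathfrak h]$. On each composition factor $E$ of the $\mathfrak h$-module $\mathfrak g$, the element $r$ acts as a scalar $\Lambda_E(\Gamma)$, by Lie's theorem. These scalars are the eigenvalues of $\mathrm{ad}\,r$. They are homotopy invariant, they add under composition of paths, and they satisfy
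$$
\exp\big(\dim E\cdot\Lambda_E(\Gamma)\big)=\det\big(\mathrm{Ad}\,\Gamma(1)|_E\big).\tag{10}
$$

*(ii) If $\Gamma$ is a loop and all $\Lambda_E(\Gamma)$ vanish, then its period vanishes.*

Indeed, $2\pi ih$ lies in the Lie algebra of a maximal compact subgroup of $H$. Let $r$ be its component in the centre of that algebra, so that $r\equiv2\pi ih$ modulo $[\mathfrak h,\mathfrak h]$. We have $r\in\mathfrak r$, because this subgroup projects onto a maximal compact subgroup of the complex semisimple quotient of $H$, which has finite centre. By hypothesis $\mathrm{ad}\,r$ is nilpotent, and by compactness it is semisimple, so it vanishes. Since $r$ is conjugate into $\mathfrak s$, it follows that $r=0$. Hence $\langle\xi,h\rangle=0$, which proves (ii).

We first use (i) to show that $w$ must be an exponential. Let $\Sigma$ be an irreducible component of the curve $w(z)=w(\zeta)$ in $\mathbb C^2$. Near a generic point, $\Sigma$ is parametrized by $C=w(z)$ in a disc. By (9) and (i), for each such $C$ there is a polynomial $R$ over $\Bbbk$ with $R(\xi(C),\cdot)\not\equiv0$ and $R(\xi(C),\zeta-z)=0$. There are only countably many such polynomials, so one of them serves for uncountably many $C$. The identity theorem then gives
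$$
\sum_{j=0}^{l}R_j\big(w(z)\big)\,(\zeta-z)^j=0\quad\text{on }\Sigma,\tag{11}
$$
with entire functions $R_j$, not all zero. After dividing out a common entire factor, we may assume that they have no common zero.

Over a small punctured disc in the $z$-plane, $\Sigma$ is a union of Puiseux branches of (11). None of these has a pole. Otherwise $\zeta$ would cover a neighbourhood of infinity on which $w(\zeta)=w(z)$ is bounded, contrary to Liouville's theorem. Hence $\Sigma$ projects properly onto the $z$-plane, and by symmetry also onto the $\zeta$-plane.

It follows that $\Sigma$ has an equation $\prod_j(\zeta-\zeta_j(z))=0$ with entire coefficients, and that every $\zeta_j(z)$ tends to infinity with $z$. The product of the $\zeta_j$ is then a polynomial. So each $\zeta_j$ has polynomial growth, all the coefficients are polynomials, and $\Sigma$ is algebraic.

Since $w$ is transcendental, some fibre $w^{-1}(C)$ is infinite. At the infinitely many points of $\Sigma$ above it, (11) allows only $l$ values of $\zeta-z$. Thus $\zeta-z$ is constant on $\Sigma$.

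We have shown that $w(z)=w(\zeta)$ only if $\zeta-z$ is a period of $w$. The periods form a nontrivial cyclic group, so $w$ is an injective holomorphic function of $e^{cX}\in\mathbb C\setminus\{0\}$ for some $c\ne0$. After affine changes of $X$ and $C$, which multiply $\Omega$ by a constant, we have $w=e^X$.

This last case is excluded by (ii). Now $P$ vanishes nowhere, so (4) provides a smooth $\mathfrak g$-valued one-form $\theta$ along the leaves with $d\iota=\mathrm{ad}^*_\theta\,\iota$. Integrating $\theta$ lifts paths in the leaves to $G$, smoothly in parameters. In particular, the loop
$$
(X,x,y)=\big(0,\ e^{2\pi it},\ (C-1)e^{-2\pi it}\big)
$$
has a holonomy $\hat g(C)$ in the stabilizer of $\xi(C)$, and $\hat g$ is continuous at $C=0$.

If $C=e^z$, this loop bounds the disc
$$
X=(1-|x|^2)\,z,\qquad y=(C-e^X)/x,\qquad |x|\le1,
$$
which is smooth at $x=0$ and has area $\pm2\pi iz$. Contracting the loop across the disc gives a path $\Gamma_z$ in $H$ from the identity to $\hat g(C)$, depending smoothly on $z$. For distinct integers $k$ and $k'$, the paths $\Gamma_{z+2\pi ik}$ and $\Gamma_{z+2\pi ik'}$ form a loop with period
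$$
\pm(2\pi i)^2(k-k')\neq0 .\tag{12}
$$

The dimensions of $\mathfrak h$, $[\mathfrak h,\mathfrak h]$ and $\mathfrak r$ are determined by ranks of holomorphic matrices. They are therefore constant for small $C\neq0$. So $r$ can be chosen continuously in $z$ on a line $\mathrm{Re}\,z=\text{const}\ll0$, and the eigenvalues $\Lambda_E(\Gamma_z)$ move continuously along this line.

Put $d=\dim\mathfrak g$. By (10), $\exp(d!\,\Lambda_E)$ is a product of $d!$ eigenvalues of $\mathrm{Ad}\,\hat g(C)$. For small $C$, it is close to one of the finitely many such products at $C=0$, none of which is zero. The $\Lambda_E$ are thus confined to a disjoint union of small discs, and by continuity they stay bounded along the line.

At the points $z+2\pi ik$ the value of $C$ is the same, and by (10) the values of $\Lambda_E$ differ by multiples of $2\pi i/\dim E$. Being bounded, they take only finitely many values. So there are $k\ne k'$ for which all the $\Lambda_E$ agree. Then (ii) contradicts (12), and the proof of (B) is complete.

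Two by-products show that the ingredients of the construction are needed. First, $\pi_1(H)$ is generated by loops in a compact torus of dimension at most $\mathrm{rank}\,\mathfrak s$. The periods (9) of a leaf therefore span a rational vector space of at most this dimension. For almost every polynomial $w$ of degree $n$, and generic $C$, they span one of dimension $n-1$. For these models, no entire formulation has a Levi factor of smaller rank than $sl(n)$.

Second, Stueckelberg fields cannot in general be avoided, even with smooth maps. If $N=\iota(M)$, the real leaves are orbits. They then have nonnegative Euler characteristic, by Mostow's classification of homogeneous surfaces [17]. But a leaf with $k\geq1$ horizons, all simple, is the disjoint union of two open discs $\{x\neq0\}$ and $k$ lines $\{x=0\}$, so its Euler characteristic is $2-k$. For $\gamma\lambda>0$, the model (2) has leaves with $k=3$.

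The structure functions found in [5] can thus be removed by a suitable finite-dimensional gauge group, for all the models in (A). We have not decided whether real-analytic maps that are not entire suffice for (2), nor which potentials with infinitely many zeros have a smooth formulation. The effect of the reformulation on quantization, where large gauge transformations matter, also remains open.
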